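\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathscr{E}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\tC}{\widetilde{\mathscr{C}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hL}{\overline{\Lambda}{}}
\newcommand{\hH}{\overline{H}{}}
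\newcommand{\hd}{\overline{d}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\tP}{\widetilde{\boldsymbol{P}}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\tbo}{\widetilde{\boldsymbol{\omega}}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bpi}{\boldsymbol{\pi}^{\ast}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tker}{tker}
\DeclareMathOperator{\pd}{pd}

\title{\bf The Obstruction to Secondary Symplectic\\ Reduction of the Covariant Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariant phase space of a Lagrangian field theory carries a closed secondary $2$-form $\bo$. Vitagliano proved that its kernel is the sum of the gauge algebra and of a ``trivial'' part, and asked whether $\bo$ descends to a symplectic form on the quotient by gauge symmetries. We extend his description of the kernel to arbitrary coefficients and answer the question, under the usual formal integrability assumptions only. The form descends iff the trivial part vanishes, iff the gauge symmetries are the image of a differential projector. The reduced form is then unique and strongly symplectic. The reduction always exists in mechanics. It does not exist for Maxwell theory, and for the Yang--Mills and Einstein theories it exists precisely near the jets with no formal Killing symmetry.
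\end{abstract}

\noindent\textbf{List of Main Symbols}\smallskip

\noindent
\begin{tabular}{ll}
$\E$, $A$ & prolonged Euler--Lagrange equations, and functions on them\\
$\D$ & ring of scalar horizontal differential operators\\
$P^{\vee}$ & module of horizontal differential operators $P\to A$\\
$\V$ & module of Cartan $1$-forms on $\E$\\
$\ell$, $\Delta_1$ & linearized equations, and their compatibility operator\\
$G$, $\g$ & gauge generator $\Delta_1^{\dag}$, and its image\\
$\T$, $\F$ & Cartan $1$-forms vanishing on $\g$, and $\V/\T$\\
$\bP$, $\tP$ & covariant phase space, and its quotient by gauge symmetries\\
$\bO_W$ & insertion into $\bo$, with coefficients in $W$
\end{tabular}

\section*{Introduction}

The solutions of a system of Euler--Lagrange equations form the covariant phase space (CPS) $\bP$ of the theory. This space has a canonical closed $2$-form $\bo$ \cite{z87,cw87}, which degenerates along gauge transformations \cite{lw90}. In finite dimensions such a degeneracy is removed by passing to the space of leaves. One would like to do the same in field theory without giving up locality.

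Vitagliano \cite{v09} studied the CPS within Vinogradov's secondary calculus \cite{v01}, where local functionals, forms and vector fields on $\bP$ are cohomology classes on the infinitely prolonged equations. His main theorem \cite[Theorem 19]{v09} computes the map $\boldsymbol{X}\mapsto i_{\boldsymbol{X}}\bo$ from the compatibility complex of the linearized equations. It gives
\[
\ker\bo=\g\oplus\tker\bo ,
\]
where $\g$ is the gauge algebra and $\tker\bo$ is the space of all secondary vector fields of degree $\geq2$. These lie in the kernel for degree reasons, and are called trivial. He then defined a candidate $\tP$ for the reduced CPS, by adding the gauge directions to the Cartan distribution. He asked \cite[Section 2.5]{v09} whether functions on $\tP$ pull back to gauge invariant ones, and whether $\bo$ is the pull-back of a non-degenerate form on $\tP$. His analysis suggested a positive answer. To our knowledge the problem has remained open.

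The aim of this paper is to solve it. The answer is negative in general, and the obstruction is exactly the ``trivial'' part of the kernel (Theorem \ref{Main}):
\[
\bo\text{ descends to }\tP\iff\tker\bo=0\iff\g\text{ is the image of a differential projector.}
\]
When these conditions hold, the reduced form is unique and strongly symplectic, and the functions on $\tP$ (of degree at most the dimension of space--time) are precisely the gauge invariant ones. When they fail, no local representative of $\bo$ vanishes along $\g$, and no other PDE can serve as a reduced CPS either. We make no assumption on the order of the Lagrangian, on the closure or reducibility of the gauge generators, or on the rank of the gauge distribution.

Several related results should be mentioned. Horizontal cohomology with coefficients was computed by Verbovetsky \cite{ve98}, extending work of Vinogradov, Tsujishita, Krasil'shchik and Marvan; see also \cite{kv98} and, for recent applications to presymplectic structures, \cite{d22}. The algebra behind our Theorem \ref{KerW} is Auslander's description of the homomorphisms that factor through a projective module \cite{ab69}. The use of such methods for linear PDEs is well established \cite{p01}. Symplectic currents vanishing along gauge orbits are built in \cite{ghr19,fpb21} from connections on field space, which are in general non-local. Our projector is a local analogue of such a connection, and we show that a local current of this kind cannot exist without one. Finally, one may reduce the solution space as a functional space \cite{gs23,rs25}, or replace the quotient by a BRST resolution \cite{bbh00,s16}. These are different problems, and our negative results do not concern them.

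The paper has two parts. The first one collects known material: Section \ref{SecEL} fixes the assumptions and Section \ref{SecMod} introduces coefficients. The second part contains the new results. In Section \ref{SecKer} we compute the kernel of $\bo$ with coefficients, and in Section \ref{SecTker} we determine when its trivial part vanishes. In Section \ref{SecRed} we prove the main theorem. Section \ref{SecOther} deals with other candidates for the reduced CPS, and Section \ref{SecEx} with concrete theories.

\subsection*{Notations and Conventions}

We mostly follow \cite{v09}. Let $\pi:E\to M$ be a fiber bundle, $n=\dim M\geq1$, $\mathscr{L}$ a Lagrangian density and $\E\subset J^{\infty}\pi$ the infinite prolongation of the Euler--Lagrange equations $\boldsymbol{E}(\mathscr{L})=0$. We denote by $A\supset C^{\infty}(M)$ the algebra of smooth functions on $\E$ that depend on finitely many derivatives. Vector fields are derivations of $A$. Unless otherwise indicated, $\otimes$, $\bw$ and $\Hom$ are taken over $A$.

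We write $\C$ for the Cartan distribution, $D_i$ and $D_I$ for total derivatives, $\hL$ for the horizontal forms and $\V:=\C\Lambda^1(\E)$ for the Cartan $1$-forms. Thus $\Lambda(\E)=\bw\V\otimes\hL$ and $d=\hd+d^V$. The class of $\rho\in\hL^n$ modulo $\im\hd$ is $\int\rho$.

A \emph{smooth module} $P$ is the module of sections of a vector bundle of finite rank over $\E$. We put $P^{\ast}:=\Hom(P,A)$ and $P^{\dag}:=\Hom(P,\hL^n)$, and denote the pairing with $P^{\dag}$ by $\langle\cdot,\cdot\rangle$. A \emph{horizontal operator} $\square$ is a linear differential operator in total derivatives between smooth modules, and $\square^{\dag}$ is its adjoint. The module of generating sections on $\E$ is $\varkappa$. If $\chi\in\varkappa$ solves the linearized equations, we identify it with the evolutionary vector field $X_{\chi}$ on $\E$.

A finite dimensional manifold has a finite atlas, if charts are allowed to be disconnected. Hence computations in coordinates can be glued by a finite partition of unity, and we do so tacitly.

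\section{Secondary Calculus with Coefficients}

\subsection{The Compatibility Complex and Gauge Symmetries\label{SecEL}}

Let $\D$ be the ring of horizontal operators $A\to A$. An element of $\D$ is determined by its values on $C^{\infty}(M)$. For a smooth module $P$, let $P^{\vee}$ be the module of horizontal operators $P\to A$. It is a finitely generated projective left $\D$-module, and a projective $A$-module. A horizontal operator $\square:P\to Q$ gives a $\D$-linear map $\square^{\vee}:Q^{\vee}\to P^{\vee}$, $\nabla\mapsto\nabla\circ\square$. Every $\D$-linear map $Q^{\vee}\to P^{\vee}$ arises in this way from a unique $\square$.

Let $\ell=\ell^{\dag}:\varkappa\to\varkappa^{\dag}$ be the linearization of the Euler--Lagrange equations. The restriction to $\E$ of the module of Cartan $1$-forms on $J^{\infty}\pi$ is $\varkappa^{\vee}$, so the pull-back is a $\D$-linear map $\eta:\varkappa^{\vee}\to\V$. Throughout the paper we assume the following.

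\begin{itemize}
\item[(R1)] $\E$ is the inverse limit of a tower of fiber bundles $\E_{k+1}\to\E_k$, $k\geq k_0$, where $\E_k\subset J^k\pi$ is a submanifold.
\item[(R2)] There is a complex of horizontal operators
\[
P_0=\varkappa\xrightarrow{\ \ell\ }P_1=\varkappa^{\dag}\xrightarrow{\ \Delta_1\ }P_2\xrightarrow{\ \Delta_2\ }\cdots,
\]
the \emph{compatibility complex}, such that the following sequence is exact:
\begin{equation}
\cdots\longrightarrow P_2^{\vee}\xrightarrow{\ \Delta_1^{\vee}\ }P_1^{\vee}\xrightarrow{\ \ell^{\vee}\ }P_0^{\vee}\xrightarrow{\ \eta\ }\V\longrightarrow0. \label{Res}
\end{equation}
\end{itemize}
These are the consequences of formal integrability on which \cite{v09} is based; see \cite[Sections 1.1, 1.5, 1.6]{v09} and \cite[Section 2.3]{ve98}.

By (R1), $\V$ is an increasing union of smooth modules with projective successive quotients. So $\V$ is a projective $A$-module, and (\ref{Res}) splits as a sequence of $A$-modules. It follows that (R1) and (R2) pass to every \emph{cylindrical} open set, i.e., to the preimage of an open subset of some $\E_k$. All our results apply to such sets in place of $\E$.

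Put $R:=P_2^{\dag}$ and $G:=\Delta_1^{\dag}:R\to\varkappa$, so that $\ell G=0$. The space of \emph{gauge symmetries} is $\g:=\im G$. It is a Lie algebra of evolutionary vector fields \cite[Corollary 21]{v09}. We denote by $\pd\V$ the projective dimension of $\V$ over $\D$.

\begin{definition}
Gauge symmetries \emph{split} iff there is a horizontal operator $\Pi:\varkappa\to\varkappa$ with $\Pi^2=\Pi$ and $\im\Pi=\g$.
\end{definition}

\begin{lemma}\label{Split}
The following are equivalent: (i) gauge symmetries split; (ii) $GSG=G$ for some horizontal operator $S:\varkappa\to R$; (iii) $\pd\V\leq1$. Every projector $\Pi$ as in (i) is of the form $GS$ with $S$ as in (ii).
\end{lemma}

\begin{proof}
Given $\Pi$, we have $\ell\Pi=0$, hence $\Pi^{\dag}\ell=0$. By (R2), $\Pi^{\dag}=S^{\dag}\Delta_1$ for some $S$. Thus $\Pi=GS$ and $GSG=\Pi G=G$. Conversely, given $S$, put $\Pi:=GS$.

Condition (iii) says that $\im\ell^{\vee}$ is projective, i.e., that $\ker\ell^{\vee}=\im\Delta_1^{\vee}$ is a direct summand of $P_1^{\vee}$. The image of a map $u$ of projective modules is a direct summand iff $uvu=u$ for some $v$. So (iii) means that $\Delta_1S^{\dag}\Delta_1=\Delta_1$ for some $S$, which is the adjoint of (ii).
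\end{proof}

We also recall the form $\bo$. Write $d^V\mathscr{L}-\boldsymbol{E}(\mathscr{L})=\hd\vartheta$ on $J^{\infty}\pi$. The values of $-d^V\vartheta$ at the points of $\E$ define a skew-symmetric horizontal bi-differential operator $\widehat{\omega}\in\bw^2\varkappa^{\vee}\otimes\hL^{n-1}$. Applying $d^V$ to the definition of $\vartheta$ gives
\begin{equation}
\hd\,\widehat{\omega}(\chi_1,\chi_2)=\langle\ell\chi_2,\chi_1\rangle-\langle\ell\chi_1,\chi_2\rangle,\qquad\chi_1,\chi_2\in\varkappa. \label{Green}
\end{equation}
So the image of $\widehat{\omega}$ in $\bw^2\V\otimes\hL^{n-1}$ is $\hd$-closed. Its cohomology class is $\bo$. It does not depend on the choices made, and $\boldsymbol{d}\bo=0$, where $\boldsymbol{d}$ is induced by $d^V$ \cite[Section 2.1]{v09}.

\subsection{$\C$-Modules and Horizontal Cohomology\label{SecMod}}

A \emph{$\C$-module} is a left $\D$-module, or equivalently an $A$-module with a flat horizontal connection. If $W$ and $W'$ are $\C$-modules, so are $W\otimes W'$ and $\Hom(W,W')$. We denote by $\hH^q(W)$ the cohomology of $(W\otimes\hL,\hd)$. In particular, the secondary $p$-forms of degree $q$ on $\bP$ are the elements of $\bL^p(\bP)^q:=\hH^q(\bw^p\V)$.

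For a smooth module $P$ we have $W\otimes P=\Hom_{\D}(P^{\vee},W)$. Hence a horizontal operator $\square:P\to Q$ extends to
\[
\square_W:W\otimes P\longrightarrow W\otimes Q,\qquad\square_W(\psi)=\psi\circ\square^{\vee}.
\]

\begin{definition}
The spaces of \emph{secondary vector fields} and \emph{secondary $1$-forms with coefficients in $W$} are
\[
\bD(\bP;W)^r:=\hH^r(\Hom(\V,W)),\qquad\bL^1(\bP;W)^q:=\hH^q(\V\otimes W).
\]
\end{definition}

For $W=A$ these are the spaces $\bD(\bP)^r$ and $\bL^1(\bP)^q$ of \cite{v09}. The next lemma is essentially contained in \cite[Sections 2.2, 2.3]{ve98}. We recall the proof, since we need it for arbitrary $W$.

\begin{lemma}\label{Coh}
Let $W$ be a $\C$-module.
\begin{enumerate}
\item[(a)] If $P$ is a smooth module, then $\hH^q(P^{\vee}\otimes W)=0$ for $q\neq n$, and the inclusion of the operators of order zero gives $\hH^n(P^{\vee}\otimes W)=W\otimes P^{\dag}$. The map induced by $\square^{\vee}$ is $\square^{\dag}_W$.
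\item[(b)] If $\N$ is a $\C$-module that is projective over $A$, then $\hH^r(\Hom(\N,W))=\Ext^r_{\D}(\N,W)$. In particular, $\pd\V\leq n$ and $\bD(\bP;W)^r=H^r(W\otimes P_{\bullet})$.
\item[(c)] $\bL^1(\bP;W)^{n-j}=H_j(W\otimes P_{\bullet}^{\dag})$.
\end{enumerate}
These identifications are natural in $W$ and commute, up to sign, with connecting homomorphisms.
\end{lemma}

\begin{proof}
(a) Filter by the order of operators. The associated graded complex is the tensor product of $W\otimes P^{\ast}$ with the Koszul complex $\mathrm{Sym}((\hL^1)^{\ast})\otimes\hL$. The latter is the direct sum of $\hL^n$ and a contractible complex of $A$-modules. The last assertion is integration by parts.

(b) The modules $(\hL^q)^{\vee}$, $0\leq q\leq n$, with the maps $\hd{}^{\vee}$, form the Spencer resolution of $A$. Tensoring with $\N$ we get a resolution of $\N$. We have
\[
\Hom_{\D}((\hL^q)^{\vee}\otimes\N,W)=\Hom(\N,W)\otimes\hL^q .
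\]
The right hand side is exact in $W$, so the resolution is projective. For $\N=\V$, compare it with (\ref{Res}).

(c) The sequence (\ref{Res}) remains exact after tensoring with $W\otimes\hL^q$. Now apply (a) to the double complex $P_j^{\vee}\otimes W\otimes\hL^q$.

All the complexes and double complexes involved are exact functors of $W$. This gives the final assertion.
\end{proof}

Since $\ell^{\dag}=\ell$, we have in particular
\begin{equation}
\begin{aligned}
\bD(\bP;W)^0&=\ker\ell_W, &\bL^1(\bP;W)^{n-1}&=\ker\ell_W/\im G_W,\\
\bD(\bP;W)^1&=\ker(\Delta_1)_W/\im\ell_W,\qquad &\bL^1(\bP;W)^{n}&=\coker\ell_W .
\end{aligned} \label{Ident}
\end{equation}
Notice also that $\bD(\bP;W)^0=\Hom_{\D}(\V,W)$.

\section{Reduction of the Covariant Phase Space}

\subsection{The Degeneracy Distribution with Coefficients\label{SecKer}}

Insertion into a representative of $\bo$ commutes with $\hd$ up to sign. It defines maps
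\[
\bO_W^r:\bD(\bP;W)^r\longrightarrow\bL^1(\bP;W)^{r+n-1},
\]
which do not depend on the representative and vanish for $r\geq2$. The case $W=A$ of the following theorem is \cite[Theorem 19]{v09}.

\begin{theorem}\label{KerW}
Let $W$ be any $\C$-module. Under the identifications (\ref{Ident}), and up to sign, $\bO^0_W$ is the projection $\ker\ell_W\to\ker\ell_W/\im G_W$, and $\bO^1_W$ is the inclusion $\ker(\Delta_1)_W/\im\ell_W\to\coker\ell_W$.
\end{theorem}

\begin{proof}
Let $\chi\in\ker\ell_W$, regarded as a $\D$-linear map $\varkappa^{\vee}\to W$. Apply it to the first argument of $\widehat{\omega}$. The result $\widehat{\omega}(\chi,\cdot)\in\varkappa^{\vee}\otimes W\otimes\hL^{n-1}$ is a lift of a cocycle representing $\bO^0_W\chi$. By (\ref{Green}),
\[
\hd\,\widehat{\omega}(\chi,\cdot)=\langle\ell\,\cdot\,,\chi\rangle-\langle\ell_W\chi,\cdot\rangle=\ell^{\vee}\langle\cdot,\chi\rangle .
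\]
Here $\langle\cdot,\chi\rangle\in P_1^{\vee}\otimes W\otimes\hL^n$ has order zero. In the double complex of Lemma \ref{Coh}(c), this identity says that $\bO^0_W\chi$ corresponds to the class of $\pm\chi$.

Now let $\varphi\in\ker(\Delta_1)_W$. Embed $W$ in an injective $\D$-module $W'$ and put $W'':=W'/W$. Since $\Ext^1_{\D}(\V,W')=0$, we have $\varphi=\ell_{W'}\chi$ for some $\chi\in W'\otimes\varkappa$. The image $\chi''$ of $\chi$ lies in $\ker\ell_{W''}$. The connecting homomorphism of the complexes with terms $P_{\bullet}$ sends $\chi''$ to $[\varphi]$. That of the complexes with terms $P^{\dag}_{\bullet}$ sends $[\chi'']$ to $[\ell^{\dag}_{W'}\chi]=[\varphi]$. Insertion is a natural map between complexes which are exact in $W$, so it commutes with the connecting homomorphisms $\partial$ up to sign. Therefore
\[
\bO^1_W[\varphi]=\pm\partial\,\bO^0_{W''}\chi''=\pm\partial[\chi'']=\pm[\varphi].
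\]
\end{proof}

For $W=A$ we recover $\ker\bo=\g\oplus\tker\bo$, where $\tker\bo:=\bigoplus_{r\geq2}\bD(\bP)^r$. The point of allowing coefficients is that all gauge symmetries can then be assembled into a single vector field. Since $\ell G=0$, the map $G^{\vee}:\varkappa^{\vee}\to R^{\vee}$ factors through
\[
\phi:\V\longrightarrow R^{\vee},\qquad\phi(\mu)(\varepsilon)=\mu(X_{G\varepsilon}).
\]
Put $\T:=\ker\phi$ and $\F:=\im\phi=\im G^{\vee}$. Thus $\T$ consists of the Cartan $1$-forms that vanish on $\g$, and $\phi$ is an element of $\Hom_{\D}(\V,\F)=\bD(\bP;\F)^0$.

\begin{corollary}\label{Basic}
If $\bo$ has a representative $\omega\in\bw^2\V\otimes\hL^{n-1}$ such that $i_X\omega=0$ for all $X\in\g$, then gauge symmetries split.
\end{corollary}

\begin{proof}
Since $\V$ is projective over $A$, the module $\V\otimes\F\otimes\hL^{n-1}$ embeds in $\V\otimes R^{\vee}\otimes\hL^{n-1}$, and an element of the latter is determined by its values on all $\varepsilon\in R$. The value of $i_{\phi}\omega$ on $\varepsilon$ is $i_{X_{G\varepsilon}}\omega=0$. Hence $\bO^0_{\F}\phi=0$.

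By Theorem \ref{KerW}, $\phi\in\im G_{\F}$. This means that there is a $\D$-linear map $\psi:R^{\vee}\to\F$ with $\psi\circ G^{\vee}=\phi\circ\eta=G^{\vee}$. As $R^{\vee}$ is projective and $G^{\vee}$ maps onto $\F$, we can write $\psi=G^{\vee}\circ S^{\vee}$ with $S:\varkappa\to R$ horizontal. Then $GSG=G$, and Lemma \ref{Split} applies.
\end{proof}

\begin{remark}\label{Charge}\rm
The class $\bO^0_{\F}\phi$ has a familiar meaning. Put $\K:=\coker G^{\vee}$. By Lemma \ref{Coh}(a), $i_{X_{G\varepsilon}}\omega=\hd k_{\varepsilon}$ for some $k\in\V\otimes R^{\vee}\otimes\hL^{n-2}$, and the connecting map $\hH^{n-2}(\V\otimes\K)\to\hH^{n-1}(\V\otimes\F)$ is an isomorphism. It sends the class of $k$ to $\pm\bO^0_{\F}\phi$. The form $k_{\varepsilon}$ is the surface charge form of \cite{bb02}, and passing from $R^{\vee}$ to $\K$ amounts to imposing the Killing equation $G\varepsilon=0$.
\end{remark}

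\subsection{The ``Trivial'' Part of the Kernel\label{SecTker}}

If gauge symmetries split, then $\tker\bo=0$ by Lemmas \ref{Split} and \ref{Coh}(b). The converse is not formal, because a surjective horizontal operator need not have a horizontal right inverse (think of $d/dx$ on $\E=M=\mathbb{R}$). We prove it by varying cocycles along gauge directions.

Let $\I\subset A$ be the ideal generated by the functions $X(f)$, with $X\in\g$ and $f\in A$.

\begin{lemma}\label{Idem}
There is a locally constant function $e\in\I$, with values in $\{0,1\}$, such that $(1-e)\Delta_1=0$.
\end{lemma}

\begin{proof}
The ideal $\I$ contains the coefficients of $G$, and it is stable under total derivatives. Hence it contains the coefficients of $\Delta_1=G^{\dag}$ and of every operator $\nabla\circ\Delta_1$. That is, $\ker\ell^{\vee}\subset\I P_1^{\vee}$.

Let $\I_0$ be the finitely generated ideal of the coefficients of $\Delta_1$. For $\lambda\in P_2^{\ast}$, the operator $\lambda\circ\Delta_1$ lies in $\ker\ell^{\vee}\cap\I_0P_1^{\vee}$. Apply an $A$-linear projection of $P_1^{\vee}$ onto $\ker\ell^{\vee}$. We get $\lambda\circ\Delta_1\in\I_0\ker\ell^{\vee}\subset\I_0\I P_1^{\vee}$. So $\I_0=\I\I_0$, and Nakayama's lemma gives $e\in\I$ with $(1-e)\I_0=0$.

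Thus $e=1$ on the closure of the set where $\Delta_1\neq0$. Outside this closure $G$ vanishes, hence so do all elements of $\I$, including $e$. Being continuous, $e$ is locally constant.
\end{proof}

Let $\N$ be either $\V$ or $A$. In both cases $\N$ has a resolution by finitely generated projective $\D$-modules. The space $\Q:=\Ext^r_{\D}(\N,\D)$ is a right $\D$-module. For $f\in A$, evaluation at $f$ is a $\D$-linear map $\D\to A$. It induces a map $\Q\to\Ext^r_{\D}(\N,A)$, which we write as $z\mapsto z(f)$.

\begin{lemma}\label{Key}
If $z\in\Q$ and $z(f)=0$ for all $f\in A$, then $ze=0$.
\end{lemma}

\begin{proof}
The elements $z$ in the statement form a submodule $\Q_0$, because $(z\square)(f)=z(\square f)$. We compute $\Ext^{\bullet}_{\D}(\N,W)$ by the complex $C(W):=\Hom(\N,W\otimes\hL)$ of Lemma \ref{Coh}(b).

Fix $\varepsilon\in R$. For $g\in C^{\infty}(M)$ put $Y_g:=X_{G(g\varepsilon)}$. For each $f\in A$ there is a unique $\gamma_f\in\D$ with $Y_g(f)=\gamma_f(g)$ for all such $g$. Notice that $\gamma_f=0$ if $f\in C^{\infty}(M)$. Since $d^Vg=0$, the Lie derivative along $Y_g$ of a fixed element of $\V$ or of $\hL$ is also a differential operator in $g$. Hence, for $y\in C(A)$, the formula
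\[
(\delta y)(g):=\mathcal{L}_{Y_g}\circ y-y\circ\mathcal{L}_{Y_g},\qquad g\in C^{\infty}(M),
\]
defines an element $\delta y\in C(\D)$. The fields $Y_g$ are evolutionary, so $\delta:C(A)\to C(\D)$ is a chain map.

Let $\zeta\in C(\D)$ be a cocycle representing $z\in\Q_0$. For $f\in A$ we have
\begin{equation}
\delta(\zeta(f))=\zeta\gamma_f+b(\cdot,f), \label{Var}
\end{equation}
where, for $\nu\in\N$,
\[
b(g,f)(\nu):=[\mathcal{L}_{Y_g},\zeta(\nu)](f)-\zeta(\mathcal{L}_{Y_g}\nu)(f).
\]
The commutator acts only on the coefficients of the operator $\zeta(\nu)$. So $b\in C(\mathscr{B})$, where $\mathscr{B}$ is the $\C$-module of horizontal bi-differential operators $A\times A\to A$. By (\ref{Var}), $b$ is a cocycle.

Consider the tensor product $\D\otimes_A\D$ formed with the \emph{right} $A$-module structure of the first factor, on which $\D$ acts from the left. Sending $\square_1\otimes\square_2$ to the operator $(g,f)\mapsto\square_1(g\,\square_2f)$ gives an isomorphism $\D\otimes_A\D\simeq\mathscr{B}$. Indeed, $D_I\otimes D_J$ goes to $D_Ig\,D_Jf$ plus terms of lower order in $g$. Since $\D$ is flat over $A$, and $\N$ has a resolution by finitely generated projective modules,
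\[
\Ext^r_{\D}(\N,\mathscr{B})=\Q\otimes_A\D .
\]
Write the class of $b$ as a finite sum $\sum_jz_j\otimes\square_j$. The left hand side of (\ref{Var}) is a coboundary, because $z(f)=0$. Therefore
\begin{equation}
z\gamma_f+\sum\nolimits_jz_j\,\square_j(f)=0\quad\text{in }\Q,\qquad\text{for all }f\in A. \label{Var2}
\end{equation}
In coordinates, the sum in (\ref{Var2}) is $\sum_Iz^ID_I(f)$, with finitely many $z^I\in\Q$ that do not depend on $f$. It vanishes for $f\in C^{\infty}(M)$, since then $\gamma_f=0$. Taking for $f$ the monomials in the coordinates of $M$, we find $z^I=0$ by induction on $|I|$. So the sum vanishes for every $f\in A$, and $z\gamma_f=0$.

We have shown that every $\gamma_f$ belongs to the annihilator of $\Q_0$, which is a two-sided ideal of $\D$. A two-sided ideal contains all the coefficients of its elements: take iterated commutators with the coordinates of $M$ and use induction on the order. Thus the annihilator contains $\gamma_f(1)=X_{G\varepsilon}(f)$. As $\varepsilon$ and $f$ are arbitrary, it contains $\I$, and in particular $e$.
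\end{proof}

\begin{theorem}\label{Tker}
Let $s:=\pd\V$. Then $\bD(\bP)^r=0$ for $r>s$ and, if $s\geq2$, $\bD(\bP)^s\neq0$. In particular, $\tker\bo=0$ iff gauge symmetries split.
\end{theorem}

\begin{proof}
By Lemma \ref{Coh}(b), $s\leq n$ and $\bD(\bP)^r=\Ext^r_{\D}(\V,A)$. This gives the first assertion.

Let $s\geq2$. The $s$th syzygy in (\ref{Res}) is finitely generated and projective, and it is not a direct summand of $P_{s-1}^{\vee}$. So $\Ext^s_{\D}(\V,\cdot)$ does not vanish on this syzygy, and hence $\Q:=\Ext^s_{\D}(\V,\D)\neq0$. The function $e$ is a central idempotent of $\D$ and $(1-e)\Delta_1=0$. Thus $(1-e)\V$ has projective dimension $\leq1$, and $\Q(1-e)=0$. If $\bD(\bP)^s$ were zero, Lemma \ref{Key} would give $\Q e=0$ as well, a contradiction. The last assertion now follows from Lemma \ref{Split}.
\end{proof}

\subsection{Secondary Symplectic Reduction\label{SecRed}}

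We recall the construction proposed in \cite[Section 2.5]{v09}. Let $\tC$ be the distribution spanned by $\C$ and $\g$. Its rank need not be constant in any sense. Let $\tC\Lambda\subset\Lambda(\E)$ be the ideal of forms that vanish when all their arguments are horizontal or in $\g$. It is a differential ideal, since the horizontal fields and $\g$ together span a Lie algebra. Its powers $\tC^p\Lambda$ filter the de Rham complex and define a spectral sequence $\tC E$. The \emph{secondary forms on $\tP$} are the elements of
\[
\bL^p(\tP)^q:=\tC E_1^{p,q},
\]
with differential $\boldsymbol{d}:=d_1$. The inclusion $\tC\Lambda\subset\C\Lambda(\E)$ induces a map $\bpi:\bL^p(\tP)^q\to\bL^p(\bP)^q$, which commutes with $\boldsymbol{d}$.

Secondary vector fields on $\tP$ are defined, as usual, by cohomology with values in the normal bundle. Namely, $\tC E_0^{1,\bullet}$ is a differential graded module over $B:=\tC E_0^{0,\bullet}$, and
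\[
\bD(\tP)^{\bullet}:=H\bigl(\Hom_B(\tC E_0^{1,\bullet},B)\bigr).
\]
For $\g=0$ this is $\bD(\bP)^{\bullet}$. Finally, a secondary function $\boldsymbol{f}\in\bL^0(\bP)^q$ is \emph{gauge invariant} iff $\mathcal{L}_{\boldsymbol{Y}}\boldsymbol{f}=0$ for all $\boldsymbol{Y}\in\ker\bo$ \cite[Section 2.4]{v09}.

\begin{theorem}\label{Main}
The following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\bo=\bpi\tbo$ for some $\tbo\in\bL^2(\tP)^{n-1}$.
\item[(2)] $\bo$ has a representative $\omega$ such that $i_X\omega=0$ for all $X\in\g$.
\item[(3)] Gauge symmetries split.
\item[(4)] $\tker\bo=0$, i.e., $\ker\bo=\g$.
\end{enumerate}
If they hold, then:
\begin{enumerate}
\item[(a)] $\bpi:\bL^p(\tP)^q\to\bL^p(\bP)^q$ is bijective for $q<n$ and injective for $q=n$.
\item[(b)] For $p=0$ and $q\leq n$, its image is the space of all gauge invariant secondary functions of degree $q$.
\item[(c)] $\tbo$ is unique, closed and strongly symplectic: insertion into $\tbo$ is an isomorphism $\bD(\tP)^r\to\bL^1(\tP)^{r+n-1}$ for every $r\in\mathbb{Z}$.
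\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{Basic} gives $(2)\Rightarrow(3)$, and Theorem \ref{Tker} gives $(3)\Leftrightarrow(4)$.

Assume (1), and let $\alpha\in\tC^2\Lambda$ be an $(n+1)$-form representing $\tbo$. It is a sum of products of two elements of $\tC\Lambda$. So it vanishes whenever $n$ of its arguments are horizontal or in $\g$. Its component $\omega$ in $\bw^2\V\otimes\hL^{n-1}$ represents $\bpi\tbo=\bo$. Evaluating $\alpha$ on $X\in\g$, on a vertical field and on $n-1$ horizontal fields, we get $i_X\omega=0$. This proves (2).

It remains to deduce (1), (a), (b) and (c) from (3). Let $\Pi=GS$ be a projector onto $\g$.

\smallskip\emph{Step 1: the zeroth term.} Since $\ell\Pi=0$, the idempotent $\Pi^{\vee}$ of $\varkappa^{\vee}$ kills $\im\ell^{\vee}$. So it descends to $\V$, and its image there is isomorphic to $\Pi^{\vee}(\varkappa^{\vee})$. Its kernel consists of the forms vanishing on $\im\Pi=\g$. We obtain a decomposition of $\C$-modules
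\[
\V=\T\oplus\F ,
\]
in which $\F$ is identified with a direct summand of $\varkappa^{\vee}$. For $k\geq1$, $\bw^k\F$ is a direct summand of $\F\otimes\bw^{k-1}\F$. Hence, by Lemma \ref{Coh}(a), for every $\C$-module $W$,
\begin{equation}
\hH^q(\bw^k\F\otimes W)=0\qquad\text{for }k\geq1,\ q\neq n. \label{Van}
\end{equation}
An element of $\bw^k\F\otimes\hL$ is a multi-differential operator in $\Pi\chi_1,\ldots,\Pi\chi_k$, so it is determined by its values on $\g$. Therefore $\tC\Lambda$ is the ideal generated by $\T$, and
\[
\tC E_0^{p,q}=\bigoplus_{k=0}^{q}\bw^p\T\otimes\bw^k\F\otimes\hL^{q-k},\qquad d_0=\hd+d' .
\]
Here $\hd$ preserves $k$, while $d'$, which is induced by $d^V$, raises $k$ by one.

\smallskip\emph{Step 2: proof of (a) and (1).} Let $Z_j\subset\tC E_0^{p,\bullet}$ be the subcomplex where $k\geq j$. This filtration is finite in each degree. By (\ref{Van}), $H^q(Z_j)=0$ for $j\geq1$ and $q<n+j$. The quotient $Z_0/Z_1$ is $\bw^p\T\otimes\hL$. By the long exact sequence, the map
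\[
\bL^p(\tP)^q\longrightarrow\hH^q(\bw^p\T)
\]
is bijective for $q<n$ and injective for $q=n$. The map $\bpi$ is its composition with $\hH^q(\bw^p\T)\to\hH^q(\bw^p\V)$. The latter is always injective, and it is bijective for $q<n$ by (\ref{Van}). This proves (a). In particular, $\tbo$ exists and is unique. It is closed because $\bpi\boldsymbol{d}\tbo=\boldsymbol{d}\bo=0$.

\smallskip\emph{Step 3: proof of (b).} Let $p=0$. The image of $\bpi$ is the kernel of the map $\hH^q(A)\to\hH^q(\F)$ induced by $d'$. For $q<n$ this follows from (a) and (\ref{Van}). For $q=n$ it follows from the long exact sequence, because $H^{n+1}(Z_2)=0$, so that $H^{n+1}(Z_1)$ embeds in $\hH^n(\F)$. Now $\ker\bo=\g$, and $\mathcal{L}_X\boldsymbol{f}=i_Xd'\boldsymbol{f}$ for $X\in\g$. So the image consists of gauge invariant functions, which settles the case $q<n$.

Conversely, let $\boldsymbol{f}\in\hH^n(A)$ be gauge invariant. Since $\hH^n(\F)\subset\hH^n(\varkappa^{\vee})=\varkappa^{\dag}$, the class $d'\boldsymbol{f}$ is an element $a=\Pi^{\dag}a$ of $\varkappa^{\dag}$. It satisfies
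\[
\int\langle a,\chi\rangle=\int\langle a,\Pi\chi\rangle=\mathcal{L}_{\Pi\chi}\boldsymbol{f}=0\qquad\text{for all }\chi\in\varkappa .
\]
Apply Lemma \ref{Key} with $\N=A$ and $r=n$. Then $\Q=\hH^n(\D)=\hL^n$ and $z(f)=\int fz$. Taking $z=\langle a,\chi\rangle$ for all $\chi$, we get $ea=0$. On the other hand, $(1-e)a=(1-e)S^{\dag}\Delta_1a=0$. Hence $d'\boldsymbol{f}=0$.

\smallskip\emph{Step 4: proof of (c).} Choose a $d_0$-cocycle representing $\tbo$, and let $\omega_0\in\bw^2\T\otimes\hL^{n-1}$ be its component with $k=0$. It represents $\bo$. We claim that, for all $W$ and all $r\in\mathbb{Z}$, insertion into $\omega_0$ is an isomorphism
\begin{equation}
\hH^r(\Hom(\T,W))\longrightarrow\hH^{r+n-1}(\T\otimes W). \label{Iso}
\end{equation}
Notice that $\bO^r_W$ is the direct sum of (\ref{Iso}) and of the zero map between the corresponding spaces for $\F$.

Let $r=0$. By Theorem \ref{KerW}, $\bO_W^0$ is onto, with kernel $\im G_W=\im\Pi_W=\Hom_{\D}(\F,W)$. So (\ref{Iso}) is bijective.

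Let $r=1$. By Theorem \ref{KerW}, $\bO^1_W$ is injective, with image $\ker(\Delta_1)_W/\im\ell_W$. The space $\hH^n(\T\otimes W)$ is the kernel of the idempotent induced by $\Pi_W^{\dag}$ on $\coker\ell_W$. As $\Pi^{\dag}\ell=0$, this kernel is $\ker\Pi^{\dag}_W/\im\ell_W$. Finally, $\ker\Pi^{\dag}_W=\ker(\Delta_1)_W$, because $\Pi^{\dag}=S^{\dag}\Delta_1$ and $\Delta_1\Pi^{\dag}=\Delta_1$. So (\ref{Iso}) is bijective again.

For $r\geq2$ both sides of (\ref{Iso}) vanish, since $\pd\V\leq1$. For $r<0$ the left hand side is zero. So is the right hand side: in the $A$-split sequence $0\to\im\ell^{\vee}\to\varkappa^{\vee}\to\V\to0$ the first term is a direct summand of $P_1^{\vee}$, hence $\hH^q(\V\otimes W)=0$ for $q\leq n-2$ by Lemma \ref{Coh}(a). This proves the claim.

Insertion into the chosen cocycle is, up to sign, a chain map
\[
\Hom_B(\T\otimes B,B)=\Hom(\T,B)\longrightarrow\T\otimes B,\qquad B=\bw\F\otimes\hL .
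\]
Filter both complexes by the degree $k$ in $\F$. The filtrations are finite in each degree, and the map preserves them. On the $k$th graded pieces the differentials reduce to $\hd$, and the map reduces to insertion into $\omega_0$ with $W=\bw^k\F$. By the claim it is a quasi-isomorphism on each graded piece, and hence a quasi-isomorphism.
\end{proof}

We will say that \emph{the reduction exists} when the conditions of Theorem \ref{Main} hold. By the proof of Corollary \ref{Basic}, they are also equivalent to the vanishing of the surface charge class of Remark \ref{Charge}. The restriction $q\leq n$ in (a) and (b) is natural, since $\bP$ has no secondary forms of higher degree.

\subsection{Reduction onto Other PDEs\label{SecOther}}

When the reduction does not exist, one might hope that $\tP$ is merely the wrong candidate. We show that no PDE does better.

Let $\E'$ be the infinite prolongation of a PDE over $M$, not necessarily Lagrangian. We mark the corresponding objects with a prime. Suppose that $\E'$ satisfies (R1), and that $\V'$ is the cokernel of $(\ell')^{\vee}$, where $\ell'$ is the linearization of the PDE. A \emph{morphism} $F:\E\to\E'$ is a smooth map over $M$ such that $F^{\ast}$ commutes with total derivatives.

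\begin{proposition}\label{Other}
Let $F:\E\to\E'$ be a morphism and an open map. Suppose that $\bo=F^{\ast}\bo'$, where $\bo'\in\bL^2(\bP')^{n-1}$ has no non-zero kernel element in $\bD(\bP')^0$. Then the conditions of Theorem \ref{Main} hold.
\end{proposition}

\begin{proof}
An element of $\Hom_{\D'}(\V',\D')$ is a horizontal operator $\gamma:A'\to\varkappa'$ with $\ell'\gamma=0$. Its insertion into $\bo'$ lies in $\hH^{n-1}(\V'\otimes\D')$, which is zero by Lemma \ref{Coh}(a). Evaluating at $f\in A'$, we find that $\gamma(f)$ is in the kernel of $\bo'$. So $\gamma=0$.

Passing to adjoints, we see that $\square\mapsto\square\circ(\ell')^{\dag}$ is injective on horizontal operators $(\varkappa')^{\dag}\to(\hL')^n$. On operators of order $\leq N$ this map is a morphism of vector bundles of finite rank. Being injective on sections, it is injective on the fibers over the dense open set where its rank is locally constant. Since $F$ is open, the preimage of this set is dense in $\E$. So the pull-back of the morphism is injective on sections too, for every $N$. Taking adjoints again, we conclude that $\Hom_{\D'}(\V',\D)=0$.

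The module $R^{\vee}$ embeds in a free $\D$-module. Hence the $\D'$-linear map $\phi\circ F^{\ast}:\V'\to R^{\vee}$ is zero, i.e., $F^{\ast}(\V')\subset\T$. The pull-back of any representative of $\bo'$ therefore satisfies condition (2).
\end{proof}

\subsection{Examples\label{SecEx}}

Lemmas \ref{Split} and \ref{Coh}(b) give at once the following.

\begin{corollary}
If $n=1$, the reduction always exists.
\end{corollary}

Next consider free fields. Let $M=\mathbb{R}^n$, $E=M\times\mathbb{R}^m$ and $\mathscr{L}=\frac12\,u\cdot\ell(D)u\,d^nx$, where $\ell(\xi)=\ell(-\xi)^{T}$ is a matrix with entries in $\mathbb{R}[\xi]=\mathbb{R}[\xi_1,\ldots,\xi_n]$. Let $V$ be the quotient of $\mathbb{R}[\xi]^m$ by the rows of $\ell$. Then $\E$ is the product of $M$ with the linear dual of $V$, so (R1) holds, and $\V=\D\otimes_{\mathbb{R}[\xi]}V$. The ring $\D$ is free as a left and as a right $\mathbb{R}[\xi]$-module. Hence a finite free resolution of $V$ gives (R2).

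\begin{corollary}\label{Free}
For a free theory, the reduction exists iff there is $U\in GL_m(\mathbb{R}[\xi])$ such that
\[
U(-\xi)^{T}\,\ell(\xi)\,U(\xi)=\begin{pmatrix}\ell_0(\xi)&0\\0&0\end{pmatrix},\qquad\det\ell_0\not\equiv0,
\]
where either block may be empty. In other words, an invertible local change of fields turns the theory into one without gauge symmetries, together with fields that do not appear in the action.
\end{corollary}

\begin{proof}
We have $\Ext^r_{\D}(\V,\D)=\Ext^r_{\mathbb{R}[\xi]}(V,\mathbb{R}[\xi])\otimes_{\mathbb{R}[\xi]}\D$. As in the proof of Theorem \ref{Tker}, projective dimension is the top degree in which these modules are non-zero. So $\pd\V\leq1$ iff $V$ has projective dimension $\leq1$. By self-adjointness, this holds iff $\ker\ell(\xi)$ is a direct summand of $\mathbb{R}[\xi]^m$.

By the Quillen--Suslin theorem, finitely generated projective $\mathbb{R}[\xi]$-modules are free \cite{l06}. So this happens iff there is an invertible $U$ whose last columns form a basis of $\ker\ell(\xi)$. By self-adjointness again, these are exactly the matrices $U$ in the statement.
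\end{proof}

\begin{example}[Maxwell and Stueckelberg fields]\rm
Suppose that all entries of $\ell(\xi)$ are homogeneous of the same degree, and that $\ker\ell(\xi)$ is non-zero but contains no non-zero constant vector. Then the kernel is graded and contained in $(\xi_1,\ldots,\xi_n)\mathbb{R}[\xi]^m$, so it is not a direct summand, and the reduction does not exist. This applies to Maxwell theory for every $n\geq2$, where $\ell(\xi)u=\xi^2u-(\xi\cdot u)\xi$. It also applies to $p$-form fields with $1\leq p<n$, and to abelian Chern--Simons theory. Thus these theories have no symplectic current vanishing along gauge directions, even if one allows non-linear, non-covariant and explicitly $x$-dependent currents.

For the Stueckelberg field of mass $\mu\neq0$, on the other hand, $G\varepsilon=(\hd\varepsilon,\mu\varepsilon)$ has a left inverse, and the reduction exists.
\end{example}

We turn to non-linear theories. A \emph{formal Killing parameter} at $\theta\in\E$ is an infinite horizontal jet at $\theta$ of an element of $R$, which is annihilated by the infinite prolongation of $G$. These parameters form the linear dual of $\K/\mathfrak{m}_{\theta}\K$, where $\K=\coker G^{\vee}$ and $\mathfrak{m}_{\theta}\subset A$ is the ideal of $\theta$.

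\begin{corollary}\label{Kill}
Suppose that one can take $P_3=0$ in (R2), and that $\K$ is finitely generated over $A$. Then a point $\theta\in\E$ has a cylindrical neighborhood over which the reduction exists iff there is no non-zero formal Killing parameter at $\theta$.
\end{corollary}

\begin{proof}
Since $\Delta_1^{\vee}$ is injective, $G\circ\square=0$ implies $\square=0$. So $GSG=G$ is equivalent to $SG=\mathrm{id}$. Such an $S$ exists iff $G^{\vee}$ is onto, i.e., iff $\K=0$. The same holds over every cylindrical open set. If $\K$ vanishes over a neighborhood of $\theta$, then $\K=\mathfrak{m}_{\theta}\K$. Conversely, if $\K=\mathfrak{m}_{\theta}\K$, Nakayama's lemma gives $f\in A$ with $f(\theta)=1$ and $f\K=0$. Then $\K$ vanishes over the cylindrical set $\{f\neq0\}$.
\end{proof}

\begin{example}[Yang--Mills and Einstein theories]\rm
Let $n\geq3$, and consider the Yang--Mills equations for a compact group of positive dimension, or the vacuum Einstein equations. It is known that they are formally integrable, and that the compatibility operator of their linearization is the usual Noether identity; see \cite{gm96,k10}, \cite[Sections 5, 6]{bbh00} and \cite{ve02}. Thus (R1) and (R2) hold, with $G\varepsilon=\nabla\varepsilon$ and $G\varepsilon=\mathcal{L}_{\varepsilon}g$, respectively, where $\nabla$ is the connection and $g$ is the metric.

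In both cases $G$ has injective symbol, so we can take $P_3=0$. The Killing equation expresses the first derivatives of $\varepsilon$ (respectively, the second ones) through lower ones, so $\K$ is finitely generated over $A$. Hence Corollary \ref{Kill} applies: \emph{the reduction exists precisely near the jets of solutions with no non-zero formal covariantly constant gauge parameter, or no non-zero formal Killing field, respectively}. In particular, it never exists on the whole of $\E$, because of the jets of flat solutions.

If the group has a center of positive dimension, the reduction exists near no point. If the group is semisimple, it exists near every point of a dense open set. Indeed, the $1$-jet of the connection is unconstrained, and a formal Killing parameter is determined by its value at the base point, which commutes with the curvature. Two generic elements of a compact semisimple Lie algebra have trivial common centralizer: take a regular element of a Cartan subalgebra, and an element with non-zero component in every root plane.

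In gravity, the reduction exists near every jet at which $n$ scalar curvature invariants have independent horizontal differentials, since a Killing field annihilates these invariants. This agrees with the role of such metrics in the construction of local observables \cite{kh15}.
\end{example}

\section*{Conclusions}

The secondary symplectic reduction proposed in \cite{v09} exists exactly when the kernel of $\bo$ consists of gauge symmetries alone. In that case it gives a strongly symplectic form and the expected gauge invariant functions. Secondary vector fields of degree $\geq2$ lie in the kernel for trivial reasons, but they are the complete obstruction to the reduction. The obstruction is absent in mechanics, and it is already present for the Maxwell field. For the Yang--Mills and Einstein theories it is concentrated on the jets with Killing symmetries.

We have treated $\tP$ as a secondary manifold defined by a distribution, as in \cite{v09}. We do not claim that it is itself the solution space of a PDE when the reduction exists. When the reduction does not exist, Proposition \ref{Other} shows that a local and non-degenerate description of the reduced CPS cannot be obtained from a quotient PDE. One has to give up locality, or to use a resolution such as the BRST complex.

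\end{document}
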